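\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sl}{S_{\mathrm{local}}}
\newcommand{\Sb}{S_{\mathrm{bdry}}}
\newcommand{\Tl}{\mathcal{T}_{\mathrm{local}}}
\newcommand{\Tb}{\mathcal{T}_{\mathrm{bdry}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\title[Local limits and mixing of sorting networks]{Random sorting networks: local limits at all positions and mixing in time}
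\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sorting network, reduced decomposition, local limit, mixing, Little bump, antisymmetric GUE}

\begin{document}

\begin{abstract}
We determine the joint local limit of a uniformly random sorting network around any finite collection of
separated space-time points. The bulk limit of Gorin--Rahman and Angel--Dauvergne--Holroyd--Vir\'ag
appears whenever the distance to the boundary tends to infinity, however slowly. At bounded distance the whole swap
process converges to a new object built from the antisymmetric GUE corners process, which answers a question of
Gorin and Xu. Separated windows are asymptotically independent. It follows that both limits are mixing
of all orders in time; in particular the bulk limit is ergodic in time, as conjectured by Gorin and Rahman.

The proofs use a monotone coupling of staircase tableaux, a light cone for Edelman--Greene insertion,
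and a counting argument for Little bumps.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Overview}

A sorting network of $\mathfrak S_n$ reverses the list $1,\dots,n$ by $N=\binom n2$ exchanges of neighbouring
entries. We record it as a word $\bs=(s_1,\dots,s_N)$, where $s_j=k$ if the $j$-th swap exchanges the entries in
positions $k$ and $k+1$. We call $k$ the \emph{level} of the swap. Throughout, $\bs$ is uniformly distributed on the set
$\Omega_n$ of sorting networks. This model was introduced by Angel, Holroyd, Romik and Vir\'ag \cite{AHRV}, and their
conjectures about its global shape were proved by Dauvergne \cite{D}, building on \cite{DV}.

The local picture is due to Gorin and Rahman \cite{GR} and, independently, to Angel, Dauvergne, Holroyd and
Vir\'ag \cite{ADHV}. If $k/n$ converges to a point of $(0,1)$, then the swaps at levels near $k$, on a time scale of
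order $n$, converge to a point process $\Sl$ on $\Z\times\R_{\ge0}$. This process is stationary in both
coordinates and mixing in the spatial one. For fixed $k$, Rozinov \cite{Roz} (when $k=1$) and Gorin and Xu \cite{GX} found the
limiting laws of a single spacing and of the first swap time at level $k$.

These works leave three questions open. They do not cover the range $1\ll k\ll n$. For fixed $k$ they give no joint law of
several swaps; Gorin and Xu pose this problem in \cite[Section 1.3]{GX}, noting that the Edelman--Greene algorithm then involves random
matrices of all sizes at once. Finally, they say nothing about the dependence between distant times at the same level. Ergodicity
of $\Sl$ in time is conjectured in \cite[Remark 6.5]{GR}. We settle all three questions.

\subsection{Local limits at all positions}

Extend $\bs$ to all integer times by $s_{j+N}=n-s_j$. The extended sequence is stationary \cite{AHRV}. For
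$1\le k\le n-1$ and $t\in\Z$ define
\[
\theta_k=\frac{n^2}{4\sqrt{k(n-k)}},\qquad
S_n(k,t)=\Big\{\Big(s_{t+j}-k,\ \frac{j}{\theta_k}\Big): j\ge1\Big\}\subset \Z\times\R_{\ge0}.
\]
A sequence $k=k(n)$ is a \emph{bulk sequence} if $\min\{k,n-k\}\to\infty$, and a \emph{boundary sequence} if $k$ or
$n-k$ is constant. Every sequence has a subsequence of one of these kinds, and all our statements hold along subsequences of $n$.

\begin{definition}\label{def:bdry}
Let $G$ be an infinite matrix of independent standard real Gaussians. For integers $1\le a\le b$, let $\Tb([a,b])$ be
the $a$-th largest eigenvalue of the top-left $(a+b)\times(a+b)$ corner of $\frac{\mathbf i}{2}(G-G^T)$. The
entries with $b\le M$ form a staircase tableau. Let $S^M\subset\Z_{>0}\times\R_{\ge0}$ be the set of swaps that
the Edelman--Greene algorithm (Section \ref{sec:EG}) produces from it, each swap taking as its time the entry that produced it.
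The \emph{boundary process} is $\Sb=\lim_{M\to\infty}S^M$.
\end{definition}

The existence of this limit is part of our first theorem.

\begin{thm}[Local limits]\label{thm:limit}
Let $t=t(n)$ be arbitrary.
\begin{enumerate}
\item For every bulk sequence $k$, the process $S_n(k,t)$ converges weakly to $\Sl$.
\item Almost surely, on each compact set, $S^M$ is eventually independent of $M$. The process
$\{(s_{t+j},2j/n^{3/2}):j\ge1\}$ converges weakly to $\Sb$. Equivalently, for fixed $k$, $S_n(k,t)$ converges weakly to
\[
S^{(k)}=\{(x-k,\,2\sqrt k\,u):(x,u)\in\Sb\},
\]
and $S_n(n-k,t)$ converges to the mirror image of $S^{(k)}$.
\end{enumerate}
\end{thm}

Taking $k=\lfloor n(1+\alpha)/2\rfloor$ in part (1) gives \cite[Theorem 1.2]{GR}. By a diagonal argument, the two parts together show
that $S^{(k)}$ converges to $\Sl$ as $k\to\infty$.

\subsection{Independence and mixing}

The points $(k,t)$ and $(n-k,t+N)$ see the same swaps, up to reflection. Let $\sim$ be the equivalence relation they
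generate, and put
\[
d\big((k,t),(k',t')\big)=\min\Big\{|k-k''|+\frac{|t-t''|}{\theta_k}:\ (k'',t'')\sim(k',t')\Big\}.
\]
Although $d$ is not symmetric, the condition $d\to\infty$ is. Our main result is the following.

\begin{thm}[Joint local limit]\label{thm:main}
Let $k_1,\dots,k_p$ be bulk or boundary sequences and let $t_1,\dots,t_p$ be sequences of integers. Suppose that
$d((k_i,t_i),(k_j,t_j))\to\infty$ for all $i\ne j$. Then
\[
\big(S_n(k_1,t_1),\dots,S_n(k_p,t_p)\big)
\]
converges weakly to a $p$-tuple of independent processes, with the marginals given in Theorem \ref{thm:limit}.
\end{thm}

The hypothesis is necessary, since two processes based at bounded distance share their swaps. No rate of divergence is needed, so the
windows may be separated by a microscopic, mesoscopic or macroscopic amount.

Both limit processes are stationary in time, and we extend them to all real times.

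\begin{cor}[Mixing]\label{cor:mixing}
The process $\Sl$ is mixing of all orders under the translations of $\Z\times\R$. The process $\Sb$ is mixing of all orders
under translations of time. In particular, both are ergodic in time.
\end{cor}

This concerns the unlabelled swaps. Individual particles keep their random speeds forever \cite{DV}, and this
persistence is the main obstacle to a proof.

Theorem \ref{thm:main} also shows that the local limit is visible along one level of one network. Let
\begin{equation}\label{eq:qk}
g(x)=\prod_{j=1}^{x-1}\frac{2j+1}{2j}=\frac{2\,\Gamma(x+1/2)}{\sqrt\pi\,\Gamma(x)},\qquad q_k=g(k)g(n-k).
\end{equation}
The expected number of swaps at level $k$ is $q_k$; see \cite{AHRV} or Section \ref{sec:random}.

\begin{cor}[Statistics of a single level]\label{cor:single}
Let $k$ be a bulk or boundary sequence with local limit $S$, and let $L\le N$ satisfy $L/\theta_k\to\infty$.
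\begin{enumerate}
\item If $\varphi$ is bounded, measurable and almost surely continuous at $S$, then
$\frac1L\sum_{t=1}^L\varphi(S_n(k,t))\to\EE\varphi(S)$ in probability.
\item $\#\{1\le j\le L:s_j=k\}\big/(Lq_k/N)\to1$ in probability.
\end{enumerate}
\end{cor}

For example, in the bulk, the proportion of times at which the wait for the next swap at level $k$ exceeds $u\theta_k$ converges
in probability to the GOE gap probability of \cite[Corollary 1.3]{GR}.

\begin{rem}
We obtain no rates of convergence. Nor do we prove tail triviality, that is, asymptotic independence of one window from everything far from it at once.
\end{rem}

\subsection{From tableaux to independence}

The Edelman--Greene bijection encodes $\bs$ by a staircase tableau. In Section \ref{sec:tab} we find the local limits of this
tableau. The intermediate range is deduced from the result of \cite{GR} at the centre by two monotone comparisons, the first of which follows \cite{ADHV}.
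In Section \ref{sec:bdry} we run the bijection row by row. Information then travels towards the boundary only along chains of swaps at
consecutive levels, and such chains are slow. This gives $\Sb$.

For independence we resample the tableau in a large but finite triangle. Section \ref{sec:resample} shows that the new network is
almost independent of the old one near the base of the triangle. It remains to see that distant windows have not changed. At the
boundary this follows from the row dynamics. In the bulk we show, in Section \ref{sec:bumps}, that the two networks are linked by
boundedly many Little bumps \cite{Little,HY}. A bump may alter letters at all times, but it is reversible. Counting its intermediate states bounds the
chance that it alters a given window by the chance that one tagged particle is there. We show that the latter is small at all
time scales, using Dauvergne's theorem that the local speed distribution has no atoms. Section \ref{sec:proof} completes the proofs.

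Little bumps were used to sample random reduced words by Young \cite{Young}. The sequence of bumps that we use is in the spirit of the
modified Lascoux--Sch\"utzenberger tree of Fan, Guo and Sun \cite{FGS}. The frozen parts of rows in Section \ref{sec:bdry} were studied by Linusson and
Potka \cite{LP}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Wires and cells}

A word in the letters $1,\dots,n-1$ moves $n$ \emph{wires}, which we label by their initial positions. We write $\sigma_j(i)$ for
the position of wire $i$ after $j$ letters. The permutation of the word sends $i$ to the final position of wire $i$. The word is
\emph{reduced} if no two wires cross twice. The law of $\bs$ is invariant under reversal and under $s_j\mapsto n-s_j$.

A \emph{cell} is an interval of integers $z=[a,b]$, and cells are ordered by inclusion. Let $\Delta_I$ be the set of cells contained in an
interval $I$, and let $\Delta=\Delta_{[1,n-1]}$. Placing $[a,b]$ in row $n-b$ and column $a$ identifies $\Delta$ with the Young diagram
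$(n-1,\dots,1)$. An \emph{ideal} is a downward closed set of cells. A cell $z\notin A$ is \emph{addable} to the ideal $A$ if $A\cup\{z\}$
is an ideal. A \emph{tableau} is an injective function on a set of cells that increases under inclusion. It is \emph{standard} if
its values are $1,2,\dots$. Thus the smallest entry is at a cell $[x,x]$, which reverses the usual convention.

\subsection{The Edelman--Greene bijection}\label{sec:EG}

To insert a letter $x$ into an increasing row, append it if it exceeds all entries. Otherwise let $y$ be the least entry greater
than $x$. Replace $y$ by $x$, unless $x$ is already present (then $y=x+1$ and the row is left alone), and insert $y$ into the next row.
Given a reduced word $\bv$, insert its letters from last to first into an empty array. Call the result $P(\bv)$. Let
$Q(\bv)$ be the standard tableau with entry $j$ in the box created by $v_j$. We use the following facts.

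\smallskip\noindent\textbf{(E1)} \cite[Theorems 6.25 and 6.26]{EG} The array $P(\bv)$ has strictly increasing rows and columns, and the pair $(P,Q)$ determines $\bv$.
For a sorting network, $P$ has entry $i+j-1$ in row $i$ and column $j$, and $\bs\mapsto T=Q(\bs)$ is a bijection from $\Omega_n$ onto the standard tableaux on $\Delta$.

To recover $\bs$, process the cells in increasing order of $T$, undoing one insertion each time. For the cell $z$, remove its box from $P$ and
pass the entry up through the rows. A row that receives $y$ passes on its largest entry $x<y$, and replaces $x$ by $y$
unless $y$ is already present, in which case $x=y-1$. The letter leaving the first row is denoted $\omega(z)$, so that $s_{T(z)}=\omega(z)$.

\smallskip\noindent\textbf{(E2)} \cite[Theorem 7.18]{EG} The same word is produced by sliding. The smallest entry lies in a cell $[x,x]$; remove it and
output $x$. While the vacant cell $[a,b]$ has an occupied cell among $[a-1,b]$ and $[a,b+1]$, move the smaller such entry into it. Repeat.

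Consequently $\omega(z)\in z$, and $x$ first occurs at time $T([x,x])$. Call $x$ a \emph{barrier} for time $t$ if $T([x,x])>t$. The swaps up to time $t$
between two barriers are obtained by running the algorithm on the cells between them; see also \cite[Lemma 6.1]{GR}. The algorithm
uses only the relative order of the entries, so it applies to any tableau on a triangle $\Delta_I$.

\smallskip\noindent\textbf{(E3)} A permutation $\pi$ \emph{avoids $132$} if there are no $i<r<r'$ with $\pi(i)<\pi(r')<\pi(r)$. The map $Q$ is injective
on the set of all reduced words of $132$-avoiding permutations in $\mathfrak S_n$; see \cite[Section 3]{LP}.

\smallskip\noindent\textbf{(E4)} \cite[Theorem 1.2]{HY} Little bumps, recalled in Section \ref{sec:bumpdef}, preserve $Q$.

\begin{lemma}\label{lem:commute}
Suppose that the entries $j$ and $j+1$ of $T$ occupy, in some order, cells $z=[a,b]$ and $z'=[a',b']$ with $b+1<a'$. Exchanging these entries
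exchanges $s_j$ and $s_{j+1}$ and changes no other letter.
\end{lemma}

\begin{proof}
When $z$ is processed, the entries passed up lie in weakly increasing columns, starting from column $a$. The last of these columns is at
most $\omega(z)\le b$. As rows are increasing, the action in each row is determined by the chosen entry and its right neighbour. So processing $z$ reads and
changes only columns $\le b+1$, while processing $z'$ reads and changes only columns $\ge a'$. The two operations on $P$ commute.
\end{proof}

\subsection{Random tableaux}\label{sec:random}

Let $T=Q(\bs)$. Let $\tau_1<\dots<\tau_N$ be the order statistics of $N$ uniform points of $[0,1]$, independent of $T$. The Poissonized
tableau $U(z)=\tau_{T(z)}$ is uniform among tableaux on $\Delta$ with values in $[0,1]$. Put $\beta_k=2\sqrt{k(n-k)}$, so that
$N/\beta_k=(1-1/n)\theta_k$. Since $\theta_k\ge n/2$, the law of large numbers gives
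\begin{equation}\label{eq:depoisson}
T(z)/\theta_k-\beta_kU(z)\to0\quad\text{in probability, whenever $\beta_kU(z)$ is tight.}
\end{equation}

We need two kinds of monotonicity. The first is a standard consequence of the Holley--Preston inequality \cite{Preston}.

\smallskip\noindent\textbf{(M)} The uniform law on the tableaux on a given set of cells, with given upper and lower bounds on each entry, is stochastically increasing in those bounds.
\smallskip

The second comes from the growth process of \cite[Section 2]{ADHV}. For an ideal $A$ and a cell $y\notin A$, let $h_A(y)$ count the cells outside $A$
that are contained in $y$ and share an endpoint with it, including $y$. For $z$ addable to $A$ put
\[
q(z,A)=\prod_{y}\frac{h_A(y)}{h_A(y)-1},
\]
where $y$ ranges over the cells of $\Delta$ that strictly contain $z$ and share an endpoint with it. By the hook formula, the ideals $\{T\le j\}$ form a
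Markov chain which adds $z$ to $A$ with probability $q(z,A)/(N-|A|)$. Hence, with $V=-\log(1-U)$, the ideals $\{V\le u\}$ form a continuous time chain with rates
$q(z,A)$ and total rate $N-|A|$. Hooks shrink as $A$ grows, so
\begin{equation}\label{eq:mono}
q(z,A)\le q(z,A')\quad\text{if $A\subset A'$ and $z$ is addable to both.}
\end{equation}
We have $h_\emptyset([a,b])=2(b-a)+1$, so $q([k,k],\emptyset)=q_k$ and $\PP(s_j=k)=q_k/N$ for all $j$. Moreover $g(x)\le2\sqrt{x/\pi}$ and
$g(x)\sim2\sqrt{x/\pi}$. Thus $q_k/\beta_k$ is bounded above and below, and tends to $2/\pi$ along bulk sequences.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item The probability that $k$ does not occur in $J$ given consecutive steps is at most $e^{-Jq_k/N}$.
\item Let $A\subset\Delta_{[k-M,k+M]}$ be an ideal with $\ell$ cells, and let $z_1,\dots,z_h$ be distinct cells of $\Delta_{[k-M,k+M]}$ addable to $A$. Then
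\[
\PP\big(\{T\le \ell\}=A,\ T(z_i)\le \ell+J\text{ for all }i\big)\le C_M\,\theta_k^{-\ell}\,(J/\theta_k)^h ,
\]
where $C_M$ depends only on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity, part (1) concerns the event $T([k,k])>J$. By \eqref{eq:mono}, this cell is added with conditional probability at least $q_k/N$ at every step.

For (2), consider ideals within $\Delta_{[k-M,k+M]}$. Their hooks differ from $h_\emptyset$ by a bounded amount. So the rate of adding a cell $[a,b]$ of this triangle is at most
$C_Mg(b)g(n-a)\le C_M'q_k$, and any specified first $\ell+h$ steps in the triangle have probability $O(\theta_k^{-\ell-h})$. Now reorder the entries of $T$ so that
$z_1,\dots,z_h$ come immediately after $A$, keeping the relative order of the other cells. On the event in question this yields a standard tableau, and the map is at most $J^h$-to-one.
\end{proof}

\subsection{The bulk limit}

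We use the results of \cite{GR} only at the centre of the network. Their tableau $\T_{\mathrm{edge}}(a+b,b-a)$ is our $\Tl([a,b])$.

\begin{thm}[{\cite[Theorem 5.2, Propositions 4.4 and 5.4]{GR}}]\label{thm:GR}
For $n=2m$, the array $(\beta_mU(z+m))_z$ converges in law to a tableau $\Tl$ on $\Delta_\Z$ with finite entries. Almost surely, for every $t$, it has barriers for time $t$
arbitrarily far in both directions. Its entries in the cells with $a+b=l$ form a point process of intensity $\frac1\pi\big(1+(-1)^l\frac{\sin2u}{2u}\big)$.
\end{thm}

The process $\Sl$ is obtained by running the sliding algorithm on $\Tl$ between barriers. It moves a wire $\sigma_t(i)$ from each $i\in\Z$.

\begin{thm}[{\cite[Theorem 1.7]{DV}, \cite[Theorem 7]{D}}]\label{thm:speed}
In $\Sl$ the speeds $\xi_i=\lim_{t\to\infty}\sigma_t(i)/t$ exist almost surely. They form a stationary mixing sequence, and $\xi_0$ has an arcsine law. In particular its
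distribution function $F$ is continuous.
\end{thm}

\section{Local limits of staircase tableaux}\label{sec:tab}

\subsection{The bulk}

\begin{prop}\label{prop:bulk}
For every bulk sequence $k$, the array $(\beta_kU(z+k))_z$ converges in law to $\Tl$.
\end{prop}

\begin{proof}
\emph{Comparison with a smaller staircase.} Fix $m$, $t$ and $0<\eps<1$. Let $I=[k-m+1,k+m-1]$. The triangle $\Delta_I$ is a staircase of order $2m$, with its own rates $q^I$ and its own tableau $V^I$. Let
$A\subset\Delta_I$ be an ideal and let $z=[a,b]\subset I$ be addable to it. The product $q(z,A)$ consists of $q^I(z,A)$ and the factors from cells outside $\Delta_I$. Since $h_A\le h_\emptyset$,
\[
\frac{q(z,A)}{q^I(z,A)}\ \ge\ \frac{g(b)\,g(n-a)}{g(b-k+m)\,g(k+m-a)}\ \ge\ (1-o(1))\,\frac{\sqrt{k(n-k)}}{m+(b-a)/2}.
\]
For large $n$ and $b-a\le\eps m$ this is at least $\lambda=(1-\eps)\beta_k/(2m)$. By \eqref{eq:mono}, the chain on $\Delta_I$, sped up by the factor $\lambda$, can be coupled to stay inside the chain on
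$\Delta$ until it first adds a cell with $b-a>\eps m$. An ideal containing such a cell has at least $\eps^2m^2/2$ cells, whereas $\EE\#\{z:2mV^I(z)\le t\}\le mt$. So, outside an event of
probability $2t/(\eps^2m)$,
\[
\beta_kV(z)\le(1-\eps)^{-1}\,2mV^I(z)\qquad\text{for all $z$ with }2mV^I(z)\le t .
\]
Let $n\to\infty$, then $m\to\infty$, $t\to\infty$ and $\eps\to0$. By Theorem \ref{thm:GR}, our arrays are tight, and each limit point $\widetilde\T$ can be coupled so that
$\widetilde\T\le\Tl$.

\emph{Comparison with a larger staircase.} Fix $l\in\Z$ and $h,j\ge1$. Let $\mathcal C$ be the set of cells with $a+b\in\{2l,2l+1\}$, and let $\mathcal C_h$ consist of those with $b-a<h$.
Let $U^+$ be the Poissonized tableau of order $n+j$. For $0\le i\le j$, the translate $\Delta+i$ is an ideal of its staircase, so (M) gives
$\PP(U(z)<u)\le\PP(U^+(z+i)<u)$. The cells $z+k+i$, with $z\in\mathcal C_h$ and $0\le i\le j$, are distinct and lie in an interval of at most $j+2h+2$ levels around $k$.
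Each produces a letter in that interval. At level $x$ the expected number of letters produced by entries below $u$ is $uq_x$, with $q_x$ computed for order $n+j$. Taking $u=t/\beta_k$ and letting $n\to\infty$,
\[
(j+1)\sum_{z\in\mathcal C_h}\PP(\widetilde\T(z)<t)\le(j+2h+2)\,\frac{2t}{\pi}.
\]
Let $j\to\infty$ and then $h\to\infty$. By the intensity formula in Theorem \ref{thm:GR},
\[
\sum_{z\in\mathcal C}\PP(\widetilde\T(z)<t)\le\frac{2t}\pi=\sum_{z\in\mathcal C}\PP(\Tl(z)<t).
\]
Since $\widetilde\T\le\Tl$, equality holds term by term, for all $l$ and $t$. Hence $\widetilde\T=\Tl$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(1)]
By stationarity take $t=0$. Given a compact window, Theorem \ref{thm:GR} and Proposition \ref{prop:bulk} provide, with probability close to one, barriers on both sides of it within a fixed distance.
The swaps in the window are then a function of the entries in a fixed triangle. This function is continuous where the entries are distinct. Now apply Proposition \ref{prop:bulk} and \eqref{eq:depoisson}.
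\end{proof}

\subsection{The boundary}

The next statement is essentially contained in \cite{GX}, where it is derived from the correlation kernel. We give a direct proof.

\begin{prop}\label{prop:bdry}
The array $(\sqrt n\,U(z))_z$ converges in law to $\Tb$, whose entries are almost surely distinct.
\end{prop}

\begin{proof}
For $l\le n$, let $u_1>\dots>u_{\lfloor l/2\rfloor}$ be the entries on the line $a+b=l$. The tableau constraints say that consecutive lines interlace. Let $e\in\{0,1\}$ be the parity of $l$. Integrating
line by line shows that the volume of the fillings of the lines below $l$ is proportional to $D_l(u)=\det[u_i^{2j-2+e}]$. We claim that the volume of the fillings of the lines above $l$ is proportional to
\[
D_l(u)\prod_i(1-u_i^2)^{n-l}.
\]
For $l=n$ this holds by reflection. Suppose it holds for $l+1$, and put $p=n-l-1$. We must integrate the rows of a determinant over the intervals into which the points of line $l$ cut $[0,1]$, omitting the lowest interval if $l$ is even. After row operations, the
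integrals run from $u_i$ to $1$, with one more from $0$ to $1$ if $l$ is odd. If $l$ is even, use that $\int_u^1x^{2j-1}(1-x^2)^p\,dx$ is $(1-u^2)^{p+1}$ times an even polynomial of degree $2j-2$. If $l$ is odd, replace
the columns by $(1-x^2)^p$ and the derivatives of $x^{2j-1}(1-x^2)^{p+1}$, and note that only the first has a nonzero integral over $[0,1]$. In both cases the claim follows for $l$.

Line $l$ therefore has density proportional to $D_l(u)^2\prod(1-u_i^2)^{n-l}$, and given it the lower lines are uniform. Put $u=y/\sqrt n$. By dominated convergence the law tends, in total variation,
to the one with density proportional to $D_l(y)^2\prod e^{-y_i^2}$ on line $l$ and uniform lower lines. This is the law of the antisymmetric GUE corners \cite{FN,Def}. It has a density, so the entries are distinct.
\end{proof}

\section{The swap process at the boundary}\label{sec:bdry}

Barriers for a fixed time become very rare at high levels of $\Tb$, so the argument used in the bulk does not apply. We replace it with a light cone.

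\subsection{Row dynamics}

Call row $n-c$ of $P$ \emph{row $c$}, subtract $n-c-1$ from its entries, and denote the resulting set by $P_c$. Initially $P_c=[1,c]$. The rule in (E1) becomes the following. When $z=[a,b]$ is processed:
\begin{itemize}
\item Row $b$ performs a \emph{removal}. It deletes its largest element and outputs it.
\item Each row $c>b$ in turn receives as \emph{input} the output $y$ of row $c-1$. It outputs $x=\max(P_c\cap[1,y])$. If $y+1\notin P_c$, then $x$ is replaced by $y+1$. Otherwise $x=y$ and the row is unchanged.
\end{itemize}
Write $\omega_c(z)$ for the output of row $c$, so that $\omega=\omega_{n-1}$. The rows $c\le M$ evolve on their own. Their outputs $\omega_M$ form the sorting network of the restriction of $T$ to $\Delta_{[1,M]}$.

Let $f_c$ be the largest $j\ge0$ with $[1,j]\subset P_c$. Since the columns of $P$ are strictly increasing, the $j$-th smallest element of $P_c$ is at most that of $P_{c-1}$. Hence $f_c\ge f_{c-1}$ between the processing of any two cells.
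The rules give three further facts. An input $y\le f_c$ is output unchanged. An output $x<f_c$ can only come from the input $x$. Finally, $f_c$ drops by one when row $c$ outputs $f_c$, and is otherwise constant.

\begin{lemma}[Light cone]\label{lem:cone}
Let $K<M\le n-1$.
\begin{enumerate}
\item As long as $f_M>K$, all rows $c\ge M$ output the same letters $\le K$, from the same cells.
\item If $f_M\le K$ after $j$ steps, then $M,M-1,\dots,K+1$ is a subsequence of $s_1,\dots,s_j$.
\item If $n-1,\dots,1$ is a subsequence of $s_1,\dots,s_j$, then $1$ does not occur among $s_{j+1},\dots,s_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the first two facts and $f_c\ge f_M$. For (2), each drop of $f_M$ comes with the output $f_M$ from row $M$, and all higher rows pass this letter on unchanged. In (3) we have $f_{n-1}=0$ after $j$ steps,
so $1\notin P_{n-1}$. Elements added to a row are at least $2$, so $1$ is never output again.
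\end{proof}

\subsection{Construction of the boundary process}

\begin{lemma}\label{lem:chain}
For $t>0$ and $M\ge2K+10$,
\[
\limsup_{n\to\infty}\PP\big(M,M-1,\dots,K+1\text{ is a subsequence of }s_1,\dots,s_{\lfloor tn^{3/2}\rfloor}\big)\le C_tM^{-1/2}.
\]
\end{lemma}

\begin{proof}
The interval $(M/2,M]$ contains $\lfloor M/10\rfloor$ disjoint blocks of five consecutive levels. The subsequence passes through one of them within $J=\lceil tn^{3/2}/\lfloor M/10\rfloor\rceil$ steps. So all five letters of some block occur in one of
$O(M)$ fixed time intervals of length $2J$. At these levels $\theta_x\ge n^{3/2}/(4\sqrt M)$. By stationarity, (E2) and Lemma \ref{lem:est}(2) with $A=\emptyset$, each choice of block and interval has probability at most $C(t/\sqrt M)^5$.
There are $O(M^2)$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(2)]
Fix $K$ and $t$. For a tableau, let $E_M$ be the event that $f_M>K$ after all entries $\le t$ have been processed. It depends only on the entries in $\Delta_{[1,M]}$. By Lemmas \ref{lem:cone}(2) and \ref{lem:chain}, for the tableau
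$2T/n^{3/2}$ it fails with probability at most $CM^{-1/2}+o(1)$. By Proposition \ref{prop:bdry} and \eqref{eq:depoisson}, this tableau converges to $\Tb$, for which $E_M$ therefore fails with probability at most $CM^{-1/2}$.

On $E_M$, Lemma \ref{lem:cone}(1) shows that $S^c=S^M$ on $[1,K]\times[0,t]$ for all $c\ge M$. So $S^M$ stabilizes almost surely. By the same lemma, on $E_M$ the rescaled swaps of $\bs$ in this window are those produced by the entries in
$\Delta_{[1,M]}$, and the latter converge in law to $S^M$. Letting $M\to\infty$ proves the convergence from time $0$. Stationarity and reflection give the remaining assertions.
\end{proof}

The proofs of both parts of Theorem \ref{thm:limit} give joint convergence. For a bulk or boundary sequence $k$,
\begin{equation}\label{eq:joint}
\big(S_n(k,0),\,(\beta_kU(z+k))_z\big)\Longrightarrow(S,\T),
\end{equation}
where $\T$ has finite entries and $S$ is a measurable function of $\T$.

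\subsection{Loss of memory}

The next lemma is deterministic. It is stated at the upper boundary, where the relevant cells lie in boundedly many rows.

\begin{lemma}\label{lem:forget}
For all $R$ and $K$ there is a constant $C$ such that the following holds for large $n$. Let $U,U'$ be tableaux on $\Delta$ that agree on $\Delta_{[1,n-R-1]}$ and on every cell where either exceeds $u_0$. Suppose that the entries of
$U$ in $(u_0,u_1]$ produce the letter $n-1$ at least $C$ times. Then for every cell with $U(z)>u_1$, we have $\omega(z)=\omega'(z)$ whenever either is at least $n-1-K$.
\end{lemma}

\begin{proof}
After $u_0$ the two copies process the same cells in the same order. Call row $c$ \emph{synchronized} from a given moment if, from then on, $\omega_c=\omega_c'$ whenever either is at least $c-K$. Row $n-R-1$ is synchronized from the start.

Suppose that row $c-1$ is synchronized. The two copies of row $c$ then get the same removals and the same inputs $\ge c-1-K$. For each $x$, the evolution of $P_c\cap[x,c]$ and the outputs $\ge x$ depend only on $P_c\cap[x,c]$, the
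removals and the inputs $\ge x-1$. Just after an input $x-1$ we always have $x\in P_c$. So if $c-K\le x\le c$ and the copies agree on $[x+1,c]$, they agree on $[x,c]$ forever after the next input $x-1$. Hence row $c$ is synchronized once the inputs
$c-1,c-2,\dots,c-1-K$ have arrived in this order.

It remains to bound the wait for each input by a number of occurrences of $n-1$. A row $c'$ outputs $c'$ only in a removal, which deletes $c'$, and $c'$ can return only through the input $c'-1$. Therefore, while $n-1$ occurs $p$ times in $\bs$, row $c-1$ outputs $c-1$ at least $p-R$ times.
The outputs of row $c-1$ form a reduced word. In a stretch of it without the letter $c-1-e$, the top $e+1$ wires are permuted among themselves, so $c-1$ occurs at most $\binom{e+1}2$ times. Each of the $R(K+1)$ waits is thus bounded in terms of $R$ and $K$.
\end{proof}

\section{Resampling the tableau}\label{sec:resample}

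Fix a bulk or boundary sequence $k$, with $(S,\T)$ as in \eqref{eq:joint}. Let $A_R=\Delta\cap\Delta_{[k-R,k+R]}$. Let $U'$ agree with $U$ outside $A_R$ and, given those entries, be an independent copy of $U$. Let $\bs'$ be the network of $U'$. It has the same law as $\bs$.

\begin{prop}\label{prop:resample}
Let $\varphi$ be bounded, measurable and almost surely continuous at $S$, and let $\eps>0$. For all large $R$, then all large $n$, and every function $G:\Omega_n\to[0,1]$,
\[
\big|\EE[\varphi(S_n(k,0))\,G(\bs')]-\EE\varphi(S_n(k,0))\,\EE G(\bs)\big|\le\eps .
\]
\end{prop}

\begin{proof}
By conditional independence, it suffices to show that the conditional expectation of $\varphi(S_n(k,0))$, given the entries outside $A_R$, is close in $L^1$ to a constant. The variable $\varphi(S)$ is an $L^1$ limit of linear combinations of functions
$\exp(-\sum c_z\T(z))$, with finitely many nonzero $c_z\ge0$. By \eqref{eq:joint} it is therefore enough to treat a decreasing function $\psi(U)\in[0,1]$ of the entries in a fixed triangle $A^\circ=A_{R_0}$.

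For $R\ge R_0$ let $\Phi_R$ be the conditional expectation of $\psi$ given the entries outside $A_R$. It depends only on the set $\partial A_R\subset A_{R+1}\setminus A_R$ of cells covering a cell of $A_R$. By (M) it is a decreasing function of these entries. Let $U^\circ$ vanish on $A^\circ$ and be a
uniform tableau with values in $[0,1]$ elsewhere. By (M) again, $\EE[\Phi_R(U)\mid U|_{A^\circ}]\le\EE\Phi_R(U^\circ)$. Hence
\begin{equation}\label{eq:var}
\operatorname{Var}\Phi_R=\EE\big[\psi\cdot(\Phi_R-\EE\Phi_R)\big]\le\EE\Phi_R(U^\circ)-\EE\Phi_R(U).
\end{equation}

The tableaux $U$ and $U^\circ$ arise from the growth chain started at $\emptyset$ and at $A^\circ$. Couple the two chains so that their states satisfy $A\subset A'$. A cell addable to both is added to both at rate $q(z,A)$, and to $A'$ alone at rate $q(z,A')-q(z,A)$, which is nonnegative by \eqref{eq:mono}.
All other additions happen to one chain only. The number $|A'\setminus A|$ then moves by steps of $\pm1$. The total rates of the chains are $N-|A|$ and $N-|A'|$, so its rate of decrease exceeds its rate of increase by $|A'\setminus A|\ge0$. Once it reaches $0$ the chains move together.

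Each cell of $\mathcal D=\{z:U(z)\ne U^\circ(z)\}$ accounts for one downward step. So $|\mathcal D|$ is stochastically bounded by the time $H$ at which a simple symmetric random walk started at $|A^\circ|$ hits $0$. The right side of \eqref{eq:var} is at most
$\PP(\mathcal D\cap\partial A_R\ne\emptyset)$. The sets $\partial A_R$ are disjoint, and $\operatorname{Var}\Phi_R$ is nonincreasing in $R$. Averaging over $R_0\le R<R_0+J$ gives
\[
\operatorname{Var}\Phi_{R_0+J}\le\EE\min\{H/J,1\}.
\]
This tends to $0$ as $J\to\infty$, uniformly in $n$.
\end{proof}

\section{Little bumps and the bulk}\label{sec:bumps}

In this section $k$ is a bulk sequence and $\theta=\theta_k$. Our goal is Proposition \ref{prop:far}, which says that resampling does not affect distant windows.

\subsection{Almost complete words}

Fix $M$ and let $I=[k-M,k+M]$. Call the $m=2M+2$ wires $k-M,\dots,k+M+1$ \emph{special}. Let $\F$ be the set of reduced words whose permutation sends $i$ to $n+1-i$ for every wire $i$ that is not special. There are $m!$ such permutations. In a word of $\F$, two wires
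that do not cross are both special. A word $\bv$ lies in $\F$ exactly when $\bu\bv\in\Omega_n$ for some word $\bu$ in the letters of $I$, and $\bu$ can be chosen to depend only on the permutation of $\bv$. Define a measure on $\F$ by
\[
\nu(\bv)=\theta^{\ell(\bv)}/|\Omega_n|,\qquad\text{where }\ \ell(\bv)=N-\operatorname{length}(\bv)\le\tbinom m2 .
\]
Constants below may depend on $M$ but not on $n$.

\begin{lemma}\label{lem:split}
Given $R$ and $\eps>0$, there are $M$ and $C$ such that, for large $n$, the following holds on an event $\mathcal G$ of probability at least $1-\eps$. The networks $\bs$ and $\bs'$ are obtained from words $\bv,\bv'\in\F$ with $Q(\bv)=Q(\bv')$ by inserting letters of $I$
among the first $C\theta$ places, and the inserted letters can be moved to the front by commutations. Moreover, for every $\mathcal B\subset\F$,
\begin{equation}\label{eq:dom}
\PP(\mathcal G,\ \bv\in\mathcal B)+\PP(\mathcal G,\ \bv'\in\mathcal B)\le C\nu(\mathcal B).
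\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bulk} and Theorem \ref{thm:GR} we can choose $t_0$, and then $M$, so that the following event $\mathcal G$ has probability at least $1-\eps$. With $u_0=t_0/\beta_k$, both $U$ and $U'$ are at most $u_0$ on $A_R$; at most $2t_0\theta$ entries are $\le u_0$; and there are
$x_-<k-R$ and $x_+>k+R$ in $I$ with $U([x_\pm,x_\pm])>u_0$.

Let $A^*\supset A_R$ be the set of cells strictly between $x_-$ and $x_+$ with entries $\le u_0$. It is the same for $U$ and $U'$. Every other cell with entry $\le u_0$ lies strictly to the left of $x_-$ or strictly to the right of $x_+$. By Lemma \ref{lem:commute}, reordering the entries so that $A^*$ comes first
only commutes the letters produced by $A^*$ to the front. Let $\bv$ be the word formed by the other letters. Then $Q(\bv)$ records the relative order of $U$ outside $A^*$. The same applies to $U'$, so $Q(\bv)=Q(\bv')$. Finally, at most $(2mt_0\theta)^{\ell(\bv)}$ networks give a particular $\bv$, which proves \eqref{eq:dom}.
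\end{proof}

Conversely, events for $\nu$ can be bounded by events for the uniform network. A wire \emph{visits} a set $Z$ of pairs $(x,j)$ if its position after $j$ letters is $x$ for some $(x,j)\in Z$.

\begin{lemma}\label{lem:transfer}
Let $0<\eps<1$ and $J=\lceil\eps\theta\rceil$. Suppose that $Z$ has no point $(x,j)$ with $j<J$ and $k-M\le x\le k+M+1$. Then, for large $n$,
\[
\nu(\text{a special wire visits }Z)\le C\eps+C_\eps\max_{0\le \ell\le\binom m2}\PP\big(\text{a special wire of $\bs$ visits }Z+(0,\ell)\big),
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
It suffices to consider the words $\bv$ with a given permutation. Fix the corresponding prefix $\bu$, of length $\ell$. Let $I^+=[k-M-1,k+M+1]$. Call $\bv$ \emph{early} if one of its first $J$ letters lies in $I^+$.

In the tableau $T$ of $\bu\bv$, the ideal $A=\{T\le\ell\}$ lies in $\Delta_I$, by (E2). If $\bv$ is early, some cell $z\notin A$ meeting $I^+$ has $T(z)\le\ell+J$. The cell $z\cap I^+$ is not in $A$, since it either equals $z$ or contains an endpoint of $I^+$. So it contains an addable cell, whose entry is at most $\ell+J$.
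By Lemma \ref{lem:est}(2), the early words have $\nu$-mass at most $CJ/\theta$.

If $\bv$ is not early, then $\bu$ commutes with its first $J$ letters. Shuffling them gives $\binom{J+\ell}{\ell}\ge(\eps\theta)^\ell/\ell!$ networks, each of which determines $\bv$. The special wires of $\bv$ do not move up to time $J$. For $j\ge J$, their positions at time $j$ are the positions of the special wires
of each shuffle at time $j+\ell$. The bound follows.
\end{proof}

\subsection{Bumps}\label{sec:bumpdef}

We define a map $B:\F\to\F$. Let $\bv\in\F$ have permutation $\pi$. If $\pi$ avoids $132$, put $B\bv=\bv$. Otherwise choose, depending only on $\pi$, indices $i<r<r'$ with $\pi(i)<\pi(r')<\pi(r)$ and with $r'-r$ minimal. These wires are special, because $i$ crosses neither $r$ nor $r'$. By minimality, exchanging
the values $\pi(r)$ and $\pi(r')$ gives a permutation $\rho$ with one inversion fewer.

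A \emph{state} is a word with one marked letter such that deleting this letter leaves a reduced word $\by$ of $\rho$, and wire $r$ is the lower of the two wires at the marked letter. Here wires are drawn ignoring the marked letter. A state is determined by $\by$ and the index $j$ of the mark, since the marked
letter is the position of wire $r$ after $j-1$ letters of $\by$.

The initial state is $\bv$, with the crossing of $r$ and $r'$ marked. From any state, \emph{push} the marked letter down by one. This is possible because wire $i$ always stays below wire $r$. The mark now lies between $r$ and the wire $c$ just below it.
\begin{itemize}
\item If $c$ and $r$ cross in $\by$, move the mark to their crossing. This exchanges $c$ and $r$ between the old and the new mark and changes no other wire. The result is a state, and wire $r$ has moved down.
\item If they do not cross, erase the mark and stop. The resulting word is reduced, and we call it $B\bv$.
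\end{itemize}
The sum of the letters decreases, so the procedure ends. It is the Little bump \cite{Little,HY} started at the crossing of $r$ and $r'$.

\begin{lemma}\label{lem:bump}
The map $B$ sends $\F$ to $\F$ and has the following properties.
\begin{enumerate}
\item It preserves length and is at most $m!$-to-one. If $Q(\bv)=Q(\bv')$, then $B^{m!}\bv=B^{m!}\bv'$.
\item If $\mathcal W$ is a set of wires containing the special ones, then $B$ changes each count $\#\{w\in\mathcal W:\sigma_j(w)\le x\}$ by at most one.
\item For all $x$ and $j$,
\[
\nu(B\text{ pushes the $j$-th letter from $x$ to }x-1)\le\frac{m!}{\theta}\,\nu\big(\text{a special wire visits }(x,j-1)\big).
\]
\item If $B$ pushes a letter of $\bv$ from $x$ to $x-1$, then a special wire of $\bv$ reaches a position $\ge x$, and a special wire of $B\bv$ reaches a position $\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the last step $c$ lies below $r$ and does not cross it. So $c$ is special, $c<r$ and $\rho(c)<\rho(r)$. The permutation of $B\bv$ is $\rho$ with the values at $c$ and $r$ exchanged. Hence $B\bv\in\F$, and its permutation is lexicographically larger than $\pi$. After $m!$ applications of $B$ the permutation must avoid $132$.
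The last assertion of (1) now follows from (E3) and (E4).

Fix $\pi$. In a state reached by a step, the wire just above $r$ at the mark crosses $r$, and their crossing is the previous mark. So the previous state can be recovered. In an initial state the wire just above $r$ is $r'$, which does not cross $r$ in $\rho$. Therefore \emph{different words with permutation $\pi$ pass through
disjoint sets of states}. Also, $B\bv$ determines $c$, and hence the last state. So $B$ is injective on the words with permutation $\pi$, which completes (1).

If the $j$-th letter is pushed from $x$, the procedure passes through a state $(\by,j)$ in which wire $r$ of $\by$ visits $(x,j-1)$. Given $\pi$ and $j$, the word $\by\in\F$ determines $\bv$. Since $\nu(\by)=\theta\nu(\bv)$, summing over $\pi$ gives (3).

Placing the first mark and erasing the last one only exchange the continuations of two special wires. This does not affect the count in (2). At a fixed time, every other step either does nothing or exchanges $r$ with a lower wire. The set of wires at positions $\le x$ changes only when $r$ enters it, which happens at most once.
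This proves (2). For (4), at the time of the pushed letter, wire $r$ is at a position $\ge x$ in the first state and at a position $\le x$ in the last. In these states it is made of pieces of special wires of $\bv$ and of $B\bv$, respectively.
\end{proof}

\subsection{Delocalization of a wire}

Theorem \ref{thm:speed} describes a wire only on the local time scale. To reach all times, we compare the wire with its neighbours, whose collective position is insensitive to resampling.

\begin{lemma}\label{lem:wire}
Fix an integer $i$.
\begin{enumerate}
\item If $0\le j\le N$ and $x$ are sequences with $d((k,0),(x,j))\to\infty$, then $\PP(\sigma_j(k+i)=x)\to0$. For $x=n$, interpret $d$ using $n-1$.
\item For fixed $K$, with probability tending to one, $K<\sigma_j(k+i)<n-K$ for all $0\le j\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k+i$ is also a bulk sequence, we may take $i=0$. We omit integer parts in times.

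By the ergodic theorem and the continuity of $F$, almost surely infinitely many wires $w>0$ of $\Sl$ have $\xi_w<\xi_0$, and infinitely many $w<0$ have $\xi_w>\xi_0$. So, if $t$ is large, then with probability close to one wire $k$ has crossed $K+1$ wires in each direction by time $t\theta$. They stay on their new sides until time $N$. Before time $t\theta$,
barriers keep the wire within a tight distance of $k$. This proves (2).

For (1), pass to a subsequence. If $j/\theta$ is bounded, then $|x-k|\to\infty$ and barriers give the claim. If $(N-j)/\theta$ is bounded, apply the same argument to the reversed network. So assume that $j/\theta$ and $(N-j)/\theta$ both tend to infinity. For $\mathcal W=[k-K,k+K]$ put
\[
X_j=\frac{\#\{w\in\mathcal W:\sigma_j(w)\le\sigma_j(k)\}}{2K+1},\qquad Y=\frac{\#\{w\in\mathcal W:\sigma_j(w)\le x\}}{2K+1}.
\]
If $\sigma_j(k)=x$, then $X_j=Y$. We show that $X_j$ is close to a spread-out local quantity, of which $Y$ is almost independent.

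\emph{Step 1: $X_j$ is local.} Let $F_t=F\big((\sigma_{t\theta}(k)-k)/t\big)$. We claim that
\begin{equation}\label{eq:rank}
\lim_{t\to\infty}\limsup_{K\to\infty}\limsup_{n\to\infty}\EE|X_j-F_t|=0 .
\end{equation}
Consider the wires $k$ and $k+e$, where $e\neq0$. As $n\to\infty$ and then $t'\to\infty$, the probability that they cross by time $t'\theta$ has a limit of at least $\PP(\xi_0>\xi_{|e|})$. By reversal, so does the probability that they cross after time $N-t'\theta$. They cross only once. So they cross in between with limiting probability at most
$1-2\PP(\xi_0>\xi_{|e|})$, which tends to $0$ as $|e|\to\infty$ by Theorem \ref{thm:speed}. Thus $\EE|X_j-X_{t'\theta}|\to0$ when $n$, $t'$ and $K$ tend to infinity in this order.

The pair $(X_{t'\theta},F_t)$ converges in law to its analogue in $\Sl$. There, for large $t'$, the first coordinate lies between the proportions of $w\in[-K,K]$ with $\xi_w<\xi_0$ and with $\xi_w\le\xi_0$. Both proportions tend to $F(\xi_0)$ as $K\to\infty$, by the ergodic theorem. The second coordinate tends to $F(\xi_0)$ as $t\to\infty$. This proves \eqref{eq:rank}.

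\emph{Step 2: $Y$ is almost independent of $F_t$.} Let $\delta>0$. Since $F(\xi_0)$ is uniform on $[0,1]$, we can fix $t$ so that the double upper limit in \eqref{eq:rank} is less than $\delta^2$ and, for large $n$, $\sup_y\PP(|F_t-y|\le\delta)\le3\delta$. The displacement $\sigma_{t\theta}(k)-k$ is a tight integer variable, and is a function of
$S_n(k,0)$ that is almost surely continuous at $\Sl$. Apply Proposition \ref{prop:resample} to the indicators of finitely many of its values. This gives $R$ such that, with $Y'$ the value of $Y$ for $\bs'$,
\[
\PP(|F_t-Y'|\le\delta)\le4\delta\qquad\text{for all large $n$ and all }K.
\]
Take $M$ from Lemma \ref{lem:split} with $\eps=\delta$, and let $K>M$. On $\mathcal G$ the inserted letters only permute special wires. So $Y$ and $Y'$ equal the corresponding quantities for $\bv$ and $\bv'$ at time $j-\ell(\bv)$. By Lemma \ref{lem:bump}(1) and (2), $|Y-Y'|\le2\,m!/(2K+1)$, which is less than $\delta/2$ for large $K$. Therefore, for large $K$ and then large $n$,
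\[
\PP(X_j=Y)\le\PP(|X_j-F_t|>\delta/2)+\PP(\mathcal G^c)+\PP(|F_t-Y'|\le\delta)\le7\delta .\qedhere
\]
\end{proof}

\subsection{Distant windows are unchanged}

Let $Z=Z_n\subset[1,n-1]\times[1,N]$. Say that $\bs$ and $\bs'$ \emph{nearly agree} on $Z$ if the swaps $(s_j,j)$ and $(s_j',j)$ that lie in $Z$ are covered by a one-to-one matching between swaps of $\bs$ and of $\bs'$ which preserves levels and changes times by $O(1)$. The implied constant must not depend on $n$.

\begin{prop}\label{prop:far}
Let $Z=Z^1\cup Z^2$. Suppose that $|Z^1|=O(\theta)$, that the distance $d$ from $(k,0)$ to $Z^1$ tends to infinity, and that $Z^2$ consists of all points at levels $\le K$ or $\ge n-K$, for a fixed $K$. For every $R$ and $\eps>0$, the networks $\bs$ and $\bs'$ nearly agree on $Z$ with probability at least $1-\eps-o(1)$.
\end{prop}

\begin{proof}
Take $M$, $\mathcal G$, $\bv$ and $\bv'$ from Lemma \ref{lem:split}. For large $n$, no inserted letter lies in $Z$. Deleting the inserted letters shifts times by at most $\binom m2$. Enlarge $Z$ by $\binom m2+1$ in time and by one in level; the hypotheses still hold. Let $\mathcal B$ be the set of words in $\F$ for which $B$ pushes the $j$-th letter from $x$ to $x-1$, for some $(x,j)$ in the enlarged set.

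We claim that $\nu(\mathcal B)\to0$. Lemma \ref{lem:wire}(1) holds for all sequences, hence uniformly over $Z^1$. With Lemma \ref{lem:transfer} it gives
\[
\max_{(x,j)\in Z^1}\nu\big(\text{a special wire visits }(x,j-1)\big)\to0 .
\]
By Lemma \ref{lem:bump}(3) and $|Z^1|=O(\theta)$, the contribution of $Z^1$ to $\nu(\mathcal B)$ tends to $0$. A push in $Z^2$ forces a special wire of the word, or of its image under $B$, to come within bounded distance of the boundary, by Lemma \ref{lem:bump}(4). This has vanishing $\nu$-mass by Lemmas \ref{lem:wire}(2), \ref{lem:transfer} and \ref{lem:bump}(1). The claim follows.

Since $\nu(B^{-p}\mathcal B)\le(m!)^p\nu(\mathcal B)$, the bound \eqref{eq:dom} shows that on $\mathcal G$, outside an event of probability $o(1)$, none of the words $B^p\bv$ and $B^p\bv'$ with $p<m!$ lies in $\mathcal B$. As $B^{m!}\bv=B^{m!}\bv'$, the words $\bv$ and $\bv'$ then have the same swaps within $\binom m2$ time steps of the original set $Z$. Match the corresponding swaps of $\bs$ and $\bs'$.
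\end{proof}

\section{Asymptotic independence}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

The marginals converge by Theorem \ref{thm:limit}. Let $\psi_i\ge0$ be Lipschitz functions with compact support in $\Z\times\R_{>0}$, and put $\varphi_i=\exp\big(-\sum_{w\in S_n(k_i,t_i)}\psi_i(w)\big)$. It is enough to show that
$\EE\prod\varphi_i-\prod\EE\varphi_i\to0$, and we may pass to subsequences. By induction on $p$, it suffices to prove for one suitably chosen index, which we relabel $1$, that
\begin{equation}\label{eq:goal}
\EE[\varphi_1G(\bs)]-\EE\varphi_1\,\EE G(\bs)\to0,\qquad\text{where }\ G=\prod_{i\ge2}\varphi_i .
\end{equation}
By stationarity we take $t_1=0$. Write $k=k_1$ and $\theta=\theta_k$.

Using the identification $\sim$, fold the windows on which $\varphi_2,\dots,\varphi_p$ depend into a set $Z\subset[1,n-1]\times[1,N]$. Resample the tableau on $A_R$ as in Section \ref{sec:resample}. We will show that, for every $R$ and $\eps>0$,
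\begin{equation}\label{eq:agree}
\text{$\bs$ and $\bs'$ nearly agree on $Z$ with probability at least $1-\eps-o(1)$.}
\end{equation}
The number of swaps in each window is tight, each $\theta_{k_i}$ tends to infinity, and the $\psi_i$ are Lipschitz. So \eqref{eq:agree} implies $\EE|G(\bs)-G(\bs')|\to0$. Proposition \ref{prop:resample} then gives \eqref{eq:goal}.

\emph{Case 1: some $k_i$ is a bulk sequence.} Along a subsequence, choose as index $1$ a bulk sequence with the largest $\theta_{k_i}$. Every other bulk window then has $O(\theta)$ points, and its distance from $(k,0)$ tends to infinity. The boundary windows lie within a fixed number of levels of the boundary. So \eqref{eq:agree} follows from Proposition \ref{prop:far}.

\emph{Case 2: all $k_i$ are boundary sequences.} By reflection, assume that $n-k$ is constant, and take $R\ge n-k$. Then $A_R=\Delta_{[M+1,n-1]}$ with $M=k-R-1$, and $n-M$ is constant. All relevant time scales are of order $\theta$. By the separation hypothesis there is a fixed $K$ such that, for every fixed $t$ and all large $n$, with $L=\lfloor t\theta\rfloor$,
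\[
Z\subset\{(x,j):x\ge n-K,\ j>3L\}\ \cup\ \{(x,j):x\le K,\ j\le N-3L\}.
\]
For each $z\notin A_R$, the ranks of $z$ in $U$ and in $U'$ differ by at most $|A_R|$. We match the swaps produced by such cells whenever their levels agree.

By \eqref{eq:joint} we can choose $u_0=O(1/\beta_k)$ so that, with probability close to one, $U$ and $U'$ are at most $u_0$ on $A_R$. If $t$ is large, then with probability close to one these entries are all processed by step $L$. By Lemma \ref{lem:est}(1), with probability close to one, the letter $n-1$ also occurs between steps $L$ and $2L$ as often as Lemma \ref{lem:forget} requires. That lemma gives near agreement on the first part of $Z$.

For the second part, $U$ and $U'$ agree on $\Delta_{[1,M]}$, so their rows $M$ have the same outputs. By Lemma \ref{lem:cone}(1) and (2), it suffices to show that the event
\[
E=\{M,M-1,\dots,K+1\text{ is a subsequence of }s_1,\dots,s_{N-3L}\}
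\]
has small probability when $t$ is large; the same bound then holds for $\bs'$. By Lemma \ref{lem:est}(1), with probability close to one, the letters $n-1,\dots,M+1$ occur in this order during $(-L,0]$, and the letters $K,\dots,1$ occur in this order during $(N-3L,N-2L]$. Suppose that this happens and that $E$ holds. The shifted word $(s_{j-L})_{j=1}^N$ is a uniform network, and it contains the
subsequence $n-1,\dots,1$ within its first $N-L$ letters. By Lemma \ref{lem:cone}(3), its last $L$ letters do not include $1$. This has probability at most $e^{-ct}$, for some $c>0$, by Lemma \ref{lem:est}(1). Hence \eqref{eq:agree} holds in this case too. \qed

\subsection{Proof of Corollary \ref{cor:mixing}}

Let $(x_1^h,u_1^h),\dots,(x_p^h,u_p^h)$ be points of $\Z\times\R$ whose pairwise distances tend to infinity with $h$. We must show that the translates of $\Sl$ by these points become independent. By stationarity, we may assume that all $u_i^h\ge0$ and test only against functions of positive times.

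Take $k=\lfloor n/2\rfloor$. For fixed $h$, Theorem \ref{thm:limit} shows that the processes $S_n(k+x_i^h,\lfloor u_i^h\theta_k\rfloor)$, $1\le i\le p$, converge jointly to these translates as $n\to\infty$. Choose $n=n(h)$ increasing so fast that the error tends to $0$ and the base points satisfy the hypothesis of Theorem \ref{thm:main}. That theorem shows that the translates
converge jointly to independent copies of $\Sl$. Since their marginal laws do not depend on $h$, the factorization extends from continuous test functions to all measurable events by approximation in $L^1$. For $\Sb$, use the same argument with $k=1$ and $x_i^h=0$. \qed

\subsection{Proof of Corollary \ref{cor:single}}

By Theorem \ref{thm:main}, for every $\eps>0$ there is $C$ such that, for large $n$, the covariance of $\varphi(S_n(k,t))$ and $\varphi(S_n(k,t'))$ is at most $\eps$ whenever $C\theta_k\le|t-t'|\le N-C\theta_k$. The other pairs form a fraction $O(C\theta_k/L)$ of all pairs. So the variance of the average tends to $0$, which proves (1).

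For (2), let $X$ be the number of swaps in question, so that $\EE X=Lq_k/N$. Let $J=\lfloor\eps\theta_k\rfloor$. At most $JX+J$ of the times $1\le t\le L$ are followed by a swap at level $k$ within $J$ steps. By part (1) and Lemma \ref{lem:est}(1), with probability tending to one there are at least $L(1-e^{-Jq_k/N}-o(1))$ such times. Since $q_k\theta_k/N$ is bounded above and below,
$X\ge(1-C\eps)\EE X$ with probability tending to one. A nonnegative variable with mean one that satisfies such a lower bound for every $\eps$ converges to one in probability. Apply this to $X/\EE X$. \qed

\begin{thebibliography}{99}

\bibitem{ADHV} O.~Angel, D.~Dauvergne, A.~E.~Holroyd and B.~Vir\'ag, \emph{The local limit of random sorting networks}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 412--440.

\bibitem{AHRV} O.~Angel, A.~E.~Holroyd, D.~Romik and B.~Vir\'ag, \emph{Random sorting networks}, Adv. Math. \textbf{215} (2007), 839--868.

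\bibitem{D} D.~Dauvergne, \emph{The Archimedean limit of random sorting networks}, J. Amer. Math. Soc. \textbf{35} (2022), 1215--1267.

\bibitem{DV} D.~Dauvergne and B.~Vir\'ag, \emph{Circular support in random sorting networks}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1529--1553.

\bibitem{Def} M.~Defosseux, \emph{Orbit measures, random matrix theory and interlaced determinantal processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010), 209--249.

\bibitem{EG} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem{FGS} N.~J.~Y.~Fan, P.~L.~Guo and S.~C.~C.~Sun, \emph{Bumpless pipedreams, reduced word tableaux and Stanley symmetric functions}, arXiv:1810.11916.

\bibitem{FN} P.~J.~Forrester and E.~Nordenstam, \emph{The anti-symmetric GUE minor process}, Mosc. Math. J. \textbf{9} (2009), 749--774.

\bibitem{GR} V.~Gorin and M.~Rahman, \emph{Random sorting networks: local statistics via random matrix laws}, Probab. Theory Related Fields \textbf{175} (2019), 45--96; arXiv:1702.07895.

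\bibitem{GX} V.~Gorin and J.~Xu, \emph{Random sorting networks: edge limit}, arXiv:2207.09000.

\bibitem{HY} Z.~Hamaker and B.~Young, \emph{Relating Edelman--Greene insertion to the Little map}, J. Algebraic Combin. \textbf{40} (2014), 693--710; arXiv:1210.7119.

\bibitem{LP} S.~Linusson and S.~Potka, \emph{Properties of the Edelman--Greene bijection}, arXiv:1804.10034.

\bibitem{Little} D.~P.~Little, \emph{Combinatorial aspects of the Lascoux--Sch\"utzenberger tree}, Adv. Math. \textbf{174} (2003), 236--253.

\bibitem{Preston} C.~J.~Preston, \emph{A generalization of the FKG inequalities}, Comm. Math. Phys. \textbf{36} (1974), 233--241.

\bibitem{Roz} A.~Rozinov, \emph{Statistics of random sorting networks}, Ph.D. thesis, New York University, 2016.

\bibitem{Young} B.~Young, \emph{A Markov growth process for Macdonald's distribution on reduced words}, arXiv:1409.7714.

\end{thebibliography}

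\end{document}
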